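\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\les}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title[Maxwell--Dirac equations in a strong electric field]{Large global solutions and long-range scattering for 3D Maxwell--Dirac equations in a strong electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the massive Maxwell--Dirac system in three space dimensions in a uniform electric field. We prove that smooth localized data of arbitrary size, with no symmetry, generate a global smooth solution once the field is strong enough. In a nonzero field of any strength, the same holds for small spinors and Maxwell data of arbitrary size. The spinor splits into two beams which move along the field at the speed of light and spread only logarithmically across it. It scatters after a logarithmic phase correction, which we compute from the scattering state. The spinor does not decay at any polynomial rate. The proof relies instead on a null structure adapted to the two beams, averaging in time, and a normal form for the highest derivatives of the potential.
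\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the system
\begin{equation}\label{MD}
\left\{\begin{aligned}
i\p_t\psi&=(\alpha\cdot D+m\beta+\lam t\alpha^3)\psi+V\psi,\qquad V=A_0-\alpha\cdot\mathbf A,\\
\Box A_0&=|\psi|^2,\qquad \Box\mathbf A=\psi^\dagger\alpha\psi,\qquad \p_tA_0+\operatorname{div}\mathbf A=0,
\end{aligned}\right.
\end{equation}
on $[0,\infty)\times\R^3$. Here $\psi$ takes values in $\mathbb C^4$, the potential $A=(A_0,\mathbf A)$ is real, $m,\lam>0$, $D=-i\nabla$ and $\Box=\p_t^2-\Delta$. The Hermitian matrices $\alpha^1,\alpha^2,\alpha^3,\beta$ anticommute with each other and have square one.

System \eqref{MD} says exactly that $(\psi,A_0,\mathbf A-\lam te_3)$ solves the usual Maxwell--Dirac equations in the Lorenz gauge. It therefore describes an electron field coupled to its own electromagnetic field, when the electric field at spatial infinity is $\lam e_3$. The corresponding linear problem goes back to Sauter \cite{Sa} and Schwinger \cite{Sc}.

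The charge $Q=\|\psi(t)\|_{L^2}^2$ is conserved. It is also invariant under the scaling
\begin{equation}\label{scaling}
(\psi,A,m,\lam)\mapsto\big(\mu^{3/2}\psi(\mu t,\mu x),\ \mu A(\mu t,\mu x),\ \mu m,\ \mu^2\lam\big),
\end{equation}
so the problem is charge critical. The energy has no sign, and global regularity for large data in three dimensions is a long-standing open problem. We solve this problem in the presence of a strong uniform field, and we determine the asymptotic behavior of the solutions.

\subsection{Previous Results}
The results on Maxwell--Dirac equations listed here all concern $\lam=0$.

\smallskip\noindent(1) Local theory and low dimensions. Local well-posedness in three dimensions is due to Gross \cite{Gr} and Bournaveas \cite{Bo}. D'Ancona, Foschi and Selberg \cite{DFS} reached almost critical regularity. Large solutions are global in one dimension \cite{Ch} and in two dimensions \cite{DS}, where the charge is subcritical.

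\smallskip\noindent(2) Small data in three dimensions. Global existence was proved by Georgiev \cite{Ge}, Flato, Simon and Taflin \cite{FST}, and Psarelli \cite{Ps}. Modified scattering was established in \cite{FST}, and more recently by Herr, Ifrim and Spitz \cite{HIS} and by Cho and Lee \cite{CL1}; see also \cite{CL2}. These are the closest earlier works. They use smallness of the data and the $t^{-3/2}$ decay of the spinor, and neither is available here.

\smallskip\noindent(3) Large solutions. The Maxwell--Dirac system has stationary solutions \cite{EGS}. Special classes of large global solutions are known for Dirac--Klein--Gordon and cubic Dirac equations \cite{CG,CH,CHN}. The Maxwell--Klein--Gordon system, whose energy is positive, is globally well posed for large data \cite{KM}; see \cite{FWY} for asymptotics with a large Maxwell field. Large data regularity for the relativistic Vlasov--Maxwell system is the subject of the recent preprint \cite{OA}.

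\smallskip\noindent(4) Regularization by a large background. Our theorem is analogous to the global regularity of rapidly rotating viscous fluids \cite{BMN,CDGG}. There is no dissipation in \eqref{MD}, however, and the background suppresses dispersion.

\smallskip
To our knowledge, no global existence result for \eqref{MD} with $\lam\ne0$ has appeared in the literature, even for small data.

\subsection{Setup and Main Theorem}
Let $\psi_0$ be a Schwartz spinor, and let $\mathbf a_0,\mathbf a_1$ be real divergence-free Schwartz vector fields. We prescribe
\begin{equation}\label{data}
\psi(0)=\ve\psi_0,\quad (A_0,\p_tA_0)(0)=\big((-\Delta)^{-1}|\psi(0)|^2,0\big),\quad (\mathbf A,\p_t\mathbf A)(0)=(\mathbf a_0,\mathbf a_1).
\end{equation}
These data satisfy the constraints, so the gauge condition propagates.

Write $x=(y,z)\in\R^2\times\R$, and set
\[
q_\pm=t\mp z,\qquad \psi_\pm=\tfrac12(1\pm\alpha^3)\psi,\qquad A_\pm=A_0\mp A_3,\qquad A_\perp=(A_1,A_2).
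\]
This is the light-front decomposition of \cite{KS}. With $\alpha_\perp=(\alpha^1,\alpha^2)$, define
\[
L_\pm=\p_t\pm\p_z,\qquad \ell_\pm=iL_\pm\mp\lam t,\qquad \cM=\alpha_\perp\cdot D_y+m\beta .
\]
Then $\cM^2=m^2-\Delta_y$, and the evolution equations become
\begin{equation}\label{system}
\begin{aligned}
\ell_\pm\psi_\pm&=\cM\psi_\mp+(V\psi)_\pm,& (V\psi)_\pm&=A_\pm\psi_\pm-\alpha_\perp\cdot A_\perp\psi_\mp,\\
\Box A_\pm&=J_\pm:=2|\psi_\mp|^2,&\Box A_\perp&=J_\perp:=2\operatorname{Re}\psi_+^\dagger\alpha_\perp\psi_- .
\end{aligned}
\end{equation}

\begin{thm}\label{main}
Let $m>0$ and let $\psi_0,\mathbf a_0,\mathbf a_1$ be as above, of arbitrary size. There is $c_0>0$, depending only on $m$ and on bounds for finitely many Schwartz seminorms of $\psi_0,\mathbf a_0,\mathbf a_1$, with the following property. If
\begin{equation}\label{cond}
\lam\ge1,\qquad 0<\ve\le1,\qquad \ve^2\lam^{-1/2}\le c_0,
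\end{equation}
then \eqref{MD} with data \eqref{data} has a unique global smooth solution. Uniformly in $\lam$,
\begin{equation}\label{growth}
\|\psi(t)\|_{H^{50}}\les\ve\jp t^{1/1000}.
\end{equation}
Moreover, there are $U_\pm\in L^2(\R^2_y\times\R_b)$ with $\|U_+\|_{L^2}^2+\|U_-\|_{L^2}^2=Q$ such that, for $t\ge1$,
\begin{equation}\label{scatt}
\Big\|\psi_\pm(t,y,z)-e^{\mp i\lam t^2/2}\big(e^{-i\Lambda_\pm\log t}U_\pm\big)(y,t\mp z)\Big\|_{L^2(\R^3)}\les_\lam t^{-1/2},
\end{equation}
where
\begin{equation}\label{phase}
\Lambda_\pm=\pm\frac{m^2-\Delta_y}{2\lam}+\Phi_\pm(b),\qquad
\Phi_\pm(b)=\frac1{4\pi}\Big(Q-\int_{-\infty}^b\|U_\pm(\cdot,b')\|_{L^2_y}^2\,db'\Big).
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Take $\ve=1$. Then \emph{every} datum of the form \eqref{data} yields a global solution for all sufficiently large $\lam$.
\item Take $\ve$ small. In view of \eqref{scaling}, every uniform field $\lam e_3\neq0$ is stable in the sense of the theorem under small spinor perturbations, with Maxwell perturbations of any size.
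\item The first term of $\Lambda_\pm$ is a linear effect. The second is the nonlinear phase correction. It is not constant unless $U_\pm=0$.
\item By \eqref{scatt}, a fixed fraction of the charge stays in the set $|y|\le C\log t$, $|t-|z||\le C$. Hence $\|\psi(t)\|_{L^\infty}\gtrsim1/\log t$ for large $t$ whenever $Q>0$.
\end{enumerate}
\end{rem}

\subsection{Idea of Proof}
The field concentrates $\psi_\pm$ near the null plane $q_\pm=0$. We capture this by the vector field method \cite{Kl}, using time translation combined with a gauge transformation. The beam $\psi_+$ generates the potential $A_-$, which does not decay on that beam. By \eqref{system}, however, $A_-$ acts only on $\psi_-$, which is essentially $O(t^{-1})$ there. This is the null structure of the problem.

Large data are handled as follows. The coupling between $\psi_+$ and $\psi_-$ oscillates like $e^{i\lam t^2}$. On bounded time intervals, the densities $|\psi_\pm|^2$ are therefore transported freely up to a small error. For large times, a small power of $t$ absorbs any constant. Together these facts give bounds on the potential that are independent of the bootstrap constant.

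The energy estimates are then linear. We use Alinhac's ghost weight \cite{Al}, which was applied to Dirac equations in \cite{DL}, here adapted to null planes. Terms decaying exactly like $t^{-1}$ form a triangular system. One interaction remains critical: the highest derivatives of $\psi_-$ radiate into $A_\perp$, which in turn drives $\psi_-$. We remove it by a normal form in the spirit of \cite{Sh}. The identity \eqref{key} shows that the offending current is a d'Alembertian divided by $\lam t$, up to better terms.

\subsection{Future Directions}
The large data problem for $\lam=0$ is not settled here. Our threshold for $\lam$ depends on high norms of the data, and it would be interesting to know whether a critical norm suffices. The massless case also remains open, since the normal form uses $\cM^{-1}$.

\subsection*{Organization of the paper}
Section 2 contains the norms, the null structure and two estimates for the wave equation. Section 3 reduces Theorem \ref{main} to three propositions. They are proved in Sections 4, 5 and 6.

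\subsection*{Notations}
\noindent$\bullet$ $\jp r=(1+|r|^2)^{1/2}$, and $\|\cdot\|$ is the norm of $L^2(\R^3)$.

\noindent$\bullet$ $q=|t-|z||=\min(|q_+|,|q_-|)$. On $\{\pm z\ge0\}$ we have $q=|q_\pm|$ and $q_\mp\ge t$.

\noindent$\bullet$ $\Box^{-1}F=\int_0^tS(t-s)F(s)\,ds$, where $S(\tau)=\sin(\tau|D|)/|D|$.

\noindent$\bullet$ $N=50$, $n=42$, $\de=10^{-3}$ and $\de_1=\de/10$.

\noindent$\bullet$ Unless stated otherwise, constants depend only on $m$ and on finitely many seminorms of $\psi_0,\mathbf a_0,\mathbf a_1$. They are independent of $\lam\ge1$ and $\ve\le1$.

\noindent$\bullet$ Our arguments are unchanged if we exchange $+$ with $-$ and replace $(z,\lam)$ by $(-z,-\lam)$. We often treat only one sign, or only the half-space $z\ge0$.

\section{Preliminaries}
\subsection{Solution space}
Subtract from $A$ the free wave with the same data. The resulting semilinear system is locally well posed in $H^2\times H^2\times H^1$, because $H^2$ is an algebra. Smoothness and the rapid spatial decay of $\psi$ persist. The solution continues as long as $\|\psi(t)\|_{H^2}$ stays bounded.

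The operator
\[
K=\lam^{-1}\p_t+iz
\]
commutes with $\ell_\pm$ and $\cM$. Let $\Gamma^I$ denote a product of $|I|$ operators from $\{\p_1,\p_2,\p_3,K\}$. Let $Z^I$ be the same product with $K$ replaced by $\lam^{-1}\p_t$. For a scalar $f$, spinors $\phi,\chi$ and a constant matrix $B$, we have the Leibniz rules
\[
\Gamma(f\phi)=(Zf)\phi+f\,\Gamma\phi,\qquad Z(\phi^\dagger B\chi)=(\Gamma\phi)^\dagger B\chi+\phi^\dagger B\,\Gamma\chi .
\]
Define
\[
|\phi|_{j,k}=\jp y^j\sum_{|I|\le k}|\Gamma^I\phi|,\quad |\phi|_k=\sum_{j\le k}|\phi|_{j,k-j},\quad [f]_k=\sum_{|I|\le k}|Z^If|,\quad \cE_k(t)=\big\||\psi(t)|_k\big\|.
\]
The Sobolev inequality gives $|\psi|_k\les\cE_{k+2}$. Our a priori assumption is
\begin{equation}\label{boot}
\cE_N(t)\le C_1\ve\jp t^{\de}\qquad\text{for }0\le t\le T.
\end{equation}

\subsection{Null structure}
Commuting \eqref{system} with $\Gamma^I$ gives
\begin{equation}\label{comm}
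\ell_\pm\Gamma^I\psi_\pm=\cM\Gamma^I\psi_\mp+\Gamma^I(V\psi)_\pm .
\end{equation}
We shall use the two identities
\begin{gather}
\ell_\pm=\mp\lam q_\pm+i\lam K\pm i\p_z,\label{ellK}\\
iL_\pm(\phi^\dagger B\chi)=\phi^\dagger B\,\ell_\pm\chi-(\ell_\pm\phi)^\dagger B\chi.\label{prod}
\end{gather}
Insert \eqref{ellK} into \eqref{comm} and divide by $\lam\ge1$. This gives the following estimate.

\begin{lemma}\label{null}
For all $j,k\ge0$,
\[
\jp{q_\pm}|\psi_\pm|_{j,k}\les|\psi|_{j,k+1}+|(V\psi)_\pm|_{j,k}.
\]
\end{lemma}

The same computation expresses $K\Gamma^I\psi$ through $\Gamma^I\psi$, its spatial derivatives and $\Gamma^I(V\psi)$. We also have $\p_t^2A=\Delta A+J$. By induction, $\ve^{-1}\Gamma^I\psi(0)$ is bounded in the Schwartz space, uniformly in $\lam$ and $\ve$. Likewise, the Cauchy data of $Z^IA$ are the sum of a Schwartz pair and a pair $((-\Delta)^{-1}\rho,0)$ with $\rho$ Schwartz, with uniform bounds. The free wave with the latter data is
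\begin{equation}\label{coul}
\frac1{4\pi}\int_{|x-x'|>t}\frac{\rho(x')}{|x-x'|}\,dx'.
\end{equation}
Together with Kirchhoff's formula, this shows that
\begin{equation}\label{free}
Z^IA=W_I+\Box^{-1}Z^IJ,\qquad |W_I|+|\p_tW_I|\les\jp{t+|x|}^{-1}\qquad(|I|\le N).
\end{equation}

\subsection{Wave estimates}
Use the coordinates $(a,b,y)=(q_-,q_+,y)$, and extend $F$ by zero to $t<0$. The retarded kernel is $\frac1{2\pi}\delta(t^2-|x|^2)\mathbf 1_{t>0}$, and $t^2-z^2=ab$. Therefore
\begin{equation}\label{kernel}
\Box^{-1}F(a,b,y)=\frac1{4\pi}\int_0^\infty\frac{dr}{r}\int_{\R^2}F\Big(a-r,\ b-\frac{|y-y'|^2}{r},\ y'\Big)dy' .
\end{equation}
The integrand vanishes unless $r+|y-y'|^2/r\le2t$.

\begin{lemma}\label{pointwise}
Let $0<\gamma\le\frac14$, and suppose that $|F|\le\jp t^\gamma\jp{q_\mp}^{-p}\jp y^{-3}$. Then
\[
|\Box^{-1}F|\les_\gamma
\begin{cases}
\jp t^\gamma\log(2+t)\,\jp{q_\mp}^{-p},&p=0,1,\\
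\jp{q_\pm}^{2\gamma}\jp{q_\mp}^{-1},&p=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Take the upper sign. The integral of $\jp{y'}^{-3}$ over $|y-y'|^2\le2tr$ is $\les\min(1,tr)$. Also
\[
\int_0^1\min(1,tr)\frac{dr}r\les\log(2+t),\qquad
\frac1{r\jp{a-r}}\les\frac1{\jp a}\Big(\frac1r+\frac1{\jp{a-r}}\Big)\quad(r\ge1).
\]
Since $r\le2t$, the cases $p=0,1$ follow.

For $p=2$, note that the source time $t'$ satisfies $0\le2t'\le a-r+b$. Thus $\jp{t'}\les\jp{a-r}\jp b$, and
\[
|\Box^{-1}F|\les\jp b^\gamma\Big(\log(2+t)\jp a^{-2+\gamma}+\int_1^\infty\frac{dr}{r\jp{a-r}^{2-\gamma}}\Big).
\]
The integral is $\les\jp a^{-1}$, and $\log(2+t)\les\jp a^\gamma\jp b^\gamma$.
\end{proof}

\begin{lemma}\label{local}
Let $\theta>0$ be nonincreasing. Then
\[
\big\|\theta(q_+)\jp y^{-2}\Box^{-1}F(t)\big\|\les\int_0^t\jp{t-s}^{-1}\big\|\theta(q_+)\jp y^2F(s)\big\|\,ds .
\]
\end{lemma}

\begin{proof}
The retarded kernel is positive, and $q_+$ is nondecreasing along future light rays. So we may assume $\theta=1$. It remains to prove
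\[
\|\jp y^{-2}S(\tau)G\|\les\jp\tau^{-1}\|\jp y^2G\|.
\]
The kernel of $S(\tau)$ has total mass $\tau$, which settles the case $\tau\le1$.

Let $\tau\ge1$. On the part $|y-y'|\ge\tau/2$ of the sphere we have $\jp y^{-2}\les\tau^{-2}\jp{y'}^2$, so this part is acceptable. The rest of the sphere consists of two graphs over $y'$, on which the kernel has density $O(\tau^{-1})$. This part maps $L^1_yL^2_z$ to $L^\infty_yL^2_z$ with norm $O(\tau^{-1})$. We conclude because $\jp y^{-2}\in L^2(\R^2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}
The theorem follows from three propositions.

\begin{prop}[Bounds on the potential]\label{P1}
For every $C_1$ there is $c(C_1)>0$ such that \eqref{boot} and $\ve^2\lam^{-1/2}\le c(C_1)$ imply
\begin{equation}\label{Abound}
[A_\pm]_n\les\jp{q_\pm}^{20\de}\jp{q_\mp}^{-1},\qquad [A_\perp]_n\les\jp t^{-1+10\de}
\end{equation}
on $[0,T]\times\R^3$. The constants in \eqref{Abound} do not depend on $C_1$ or $T$.
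\end{prop}

\begin{prop}[Weighted energy estimates]\label{P2}
Suppose that \eqref{Abound} holds on $[0,T]\times\R^3$. Then, for $t\le T$,
\begin{gather}
\jp{q_\pm}\jp q^r|\psi_\pm|_k\les\ve\jp t^{\de_1}\qquad\text{if }k+r\le39,\label{low}\\
\cE_N(t)\le C_*\ve\jp t^\de.\label{high}
\end{gather}
The constants depend only on $m$, the seminorms of the data and the constants in \eqref{Abound}.
\end{prop}

\begin{prop}[Scattering]\label{P3}
A global solution satisfying \eqref{Abound} and \eqref{low} has the asymptotic behavior \eqref{scatt}--\eqref{phase}.
\end{prop}

The constant $C_*$ does not depend on $C_1$, and we may assume $\cE_N(0)\le C_*\ve$. Choose $C_1=2C_*$ and $c_0=c(C_1)$. Under \eqref{cond}, Propositions \ref{P1} and \ref{P2} improve \eqref{boot} by a factor of two. By continuity, \eqref{boot} holds throughout the lifespan. Hence the solution is global and satisfies \eqref{growth}. Proposition \ref{P3} gives the asymptotics, and the identity for $\|U_+\|_{L^2}^2+\|U_-\|_{L^2}^2$ follows from charge conservation. \qed

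\section{Bounds on the potential: Proof of Proposition \ref{P1}}
We shall show that, for $|I|\le n$,
\begin{equation}\label{goal}
|Z^IJ_\pm|\le C_0\jp t^{10\de}\jp{q_\mp}^{-2}\jp y^{-3},\qquad |\Box^{-1}Z^IJ_\perp|\le C_0\jp t^{-1+10\de},
\end{equation}
with $C_0$ independent of $C_1$. Then \eqref{Abound} follows from \eqref{free} and Lemma \ref{pointwise}. In the rest of this section, implicit constants may depend on $C_1$.

\subsection{Large times}
By \eqref{boot}, $|\psi|_{48}\les\ve\jp t^\de$. Hence $[J]_{46}\les\jp t^{2\de}\jp y^{-4}$. Lemma \ref{pointwise} with $p=0$, followed by Lemma \ref{null}, gives
\begin{equation}\label{rough}
[A]_{46}\les\jp t^{3\de},\qquad \jp{q_\pm}|\psi_\pm|_{46}\les\ve\jp t^{4\de}.
\end{equation}
Consequently
\[
[J_\pm]_n\les\jp t^{8\de}\jp{q_\mp}^{-2}\jp y^{-4},\qquad [J_\perp]_n\les\jp t^{8\de}\jp{q_+}^{-1}\jp{q_-}^{-1}\jp y^{-4}.
\]
Apply Lemma \ref{pointwise} to $Z^IJ_\perp$ with $p=1$ and both signs. Since $\max|q_\pm|\ge t$, we obtain $|\Box^{-1}Z^IJ_\perp|\les\jp t^{-1+9\de}$. Therefore \eqref{goal} holds with $C_0=1$ for $t\ge T_*$, where $T_*=T_*(C_1)$.

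\subsection{Bounded times}
Let $t\le\min(T,T_*)$. Constants may now also depend on $T_*$. Put
\[
u^I_\pm=e^{\pm i\lam t^2/2}\,\Gamma^I\psi_\pm .
\]
Equation \eqref{comm} reads
\[
iL_\pm u^I_\pm=e^{\pm i\lam t^2/2}\big(\cM\Gamma^I\psi_\mp+\Gamma^I(V\psi)_\pm\big),
\]
and the right side has no large coefficient. So \eqref{rough} gives
\begin{equation}\label{slow}
|u^I_\pm|+|\p_{t,x}u^I_\pm|\les\ve\jp z^{-1}\jp y^{-2}\qquad(|I|\le n+1).
\end{equation}
For $|I|\le n$, the functions $u^I_\pm$ and $\p_tu^I_\pm$ are also $O(\ve)$ in $H^2$. Moreover $\p_{t,x}Z^IA$ is bounded for $|I|\le n$. For the time derivative, this follows from \eqref{free} and
\[
\|\p_t\Box^{-1}Z^IJ\|_{H^2}\le\int_0^t\|Z^IJ\|_{H^2}\,ds .
\]

The Fresnel integral $\int_0^te^{i\lam s^2}ds$ is $O(\lam^{-1/2})$. Integrating by parts, we get
\begin{equation}\label{fresnel}
\Big|\int_0^te^{\pm i\lam s^2}g(s)\,ds\Big|\les\lam^{-1/2}\sup_{s\le t}\big(|g(s)|+|g'(s)|\big),
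\end{equation}
also for $g$ with values in a Banach space.

By \eqref{system} and \eqref{prod},
\[
L_\pm J_\mp=4\operatorname{Im}\psi_\pm^\dagger(\cM-\alpha_\perp\cdot A_\perp)\psi_\mp .
\]
Apply $Z^I$ with $|I|\le n$. Each resulting term contains one component of each sign. Hence $L_\pm Z^IJ_\mp=\operatorname{Im}(e^{\pm i\lam t^2}g)$, where
\[
|g|+|\p_{t,x}g|\les\ve^2\jp z^{-2}\jp y^{-4}
\]
by \eqref{slow}. Integrating along the characteristics of $L_\pm$ and using \eqref{fresnel}, we find
\[
\big|Z^IJ_\mp(t,y,z)-Z^IJ_\mp(0,y,z\mp t)\big|\les\ve^2\lam^{-1/2}\jp z^{-2}\jp y^{-4}.
\]
The term at time zero is bounded by $C\jp{q_\pm}^{-2}\jp y^{-3}$, where $C$ depends only on the data.

Similarly, $Z^IJ_\perp=\operatorname{Re}(e^{i\lam t^2}h)$ with $\|h\|_{H^2}+\|\p_th\|_{H^2}\les\ve^2$. Apply \eqref{fresnel} to the $H^2$-valued function $s\mapsto S(t-s)h(s)$. This gives
\[
\|\Box^{-1}Z^IJ_\perp(t)\|_{L^\infty}\les\ve^2\lam^{-1/2}.
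\]
If $\ve^2\lam^{-1/2}$ is small enough in terms of $C_1$, these two estimates prove \eqref{goal} for $t\le T_*$. \qed

\section{Weighted energy estimates: Proof of Proposition \ref{P2}}
\subsection{A differential inequality}
Let $M\in\{n,N\}$. Write $\Psi=|\psi|_M$, $\Psi_\pm=|\psi_\pm|_M$ and
\[
\cD(t)=\sum_\pm\|\jp{q_\mp}^{-3/4}\Psi_\pm\|.
\]
We treat separately the terms with more than $n$ derivatives on $A$. If $M=n$, put $\cR_\pm=0$. If $M=N$, put
\[
\cR_\pm=[A_\pm]_N|\psi_\pm|_7+[A_\perp]_N|\psi_\mp|_7,
\]
where $7=N-n-1$. In both cases set
\[
R_1=\sum_\pm\|\cR_\pm\|_{L^2(\pm z\ge0)},\qquad R_2=\sum_\pm\|\jp q\cR_\pm\|_{L^2(\mp z\ge0)},\qquad R=R_1+R_2 .
\]
For $j+k\le M$, the Leibniz rule gives
\begin{equation}\label{Vpsi}
|(V\psi)_\pm|_{j,k}\les[A_\pm]_n|\psi_\pm|_{j,k}+[A_\perp]_n|\psi_\mp|_{j,k}+\cR_\pm .
\end{equation}
By \eqref{Abound}, $[A_\pm]_n\les\jp{q_\pm}^{1/2}$ and $[A_\perp]_n\les1$. Insert \eqref{Vpsi} into Lemma \ref{null}. Where $|q_\pm|$ is large, the first term on the right of \eqref{Vpsi} can be absorbed. We obtain
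\begin{equation}\label{gain}
\jp{q_\pm}|\psi_\pm|_{j,k}\les|\psi|_{j,k+1}+\cR_\pm\qquad(j+k\le M-1).
\end{equation}

Let
\[
g=1+\sum_\pm\int_{q_\pm}^\infty\jp r^{-3/2}dr,
\]
so that $g\sim1$. For a parameter $0<\kappa\le1$, define
\[
\cH=\sum_{j+|I|\le M}\kappa^{4j+2|I|}\int g\,\jp y^{2j}|\Gamma^I\psi|^2dx,\qquad e_{j,k}=\big\||\psi|_{j,k}\big\| .
\]
For $j+k\le M$ we have $\kappa^{2j+k}e_{j,k}\les\cH^{1/2}$, uniformly in $\kappa$.

Fix $j$ and $I$ with $k=|I|\le M-j$. Let $\phi=\Gamma^I\psi$ and $F=\Gamma^I(V\psi)-V\phi$. Then
\[
\p_t|\phi|^2+\operatorname{div}(\phi^\dagger\alpha\phi)=2\operatorname{Im}\phi^\dagger F .
\]
We also have $|\phi|^2\mp\phi^\dagger\alpha^3\phi=2|\phi_\mp|^2$ and $|\phi^\dagger\alpha_\perp\phi|\les|\phi_+||\phi_-|$. Therefore
\begin{multline*}
\frac d{dt}\int g\jp y^{2j}|\phi|^2+2\sum_\pm\int\jp{q_\mp}^{-3/2}\jp y^{2j}|\phi_\pm|^2\\
\les j\int\jp y^{2j-1}|\phi_+||\phi_-|+\sum_\pm\int\jp y^{2j}|F_\pm||\phi_\pm| .
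\end{multline*}
The quantity $\jp y^j|F_\pm|$ is bounded by the right side of \eqref{Vpsi} with $k-1$ in place of $k$, and it vanishes if $k=0$.

We estimate the integrals over $z\ge0$, where $q_-\ge t$. By \eqref{Abound} and \eqref{gain}, the two borderline terms satisfy
\begin{align*}
\int_{z\ge0}|\psi_+|_{j,k}|\psi_-|_{j-1,k}&\les\jp t^{-1}e_{j,k}(e_{j-1,k+1}+R),\\
\int_{z\ge0}[A_+]_n|\psi_+|_{j,k-1}|\psi_+|_{j,k}&\les\jp t^{-1}e_{j,k}\,\big\|\jp{q_+}^{1/2}|\psi_+|_{j,k-1}\big\|\\
&\les\jp t^{-1}e_{j,k}\,e_{j,k-1}^{1/2}(e_{j,k}+R)^{1/2}.
\end{align*}
After multiplication by $\kappa^{4j+2k}$, both are
\[
\les\kappa^{1/2}\jp t^{-1}\cH+\jp t^{-1}\cH^{1/2}R,
\]
uniformly in $\kappa$. The remaining terms satisfy
\begin{align*}
\int_{z\ge0}[A_\perp]_n|\psi_-|_{j,k-1}\Psi_+&\les\jp t^{-2+10\de}(\cE_M+R)\cE_M,\\
\int_{z\ge0}\big([A_-]_n|\psi_-|_{j,k-1}+[A_\perp]_n|\psi_+|_{j,k-1}\big)\Psi_-&\les\jp t^{-1+20\de}(\cE_M+R)\cD,\\
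\int_{z\ge0}(\cR_+\Psi_++\cR_-\Psi_-)&\les R_1\cE_M+R_2\cD .
\end{align*}
For the second line, note that the expression in parentheses is
\[
\les\jp t^{-1+20\de}\jp{q_+}^{-1}(\Psi+\cR_++\cR_-).
\]

Now fix $\kappa$ so small that the total coefficient of $\jp t^{-1}\cH$ is at most $\de_1$. From here on $\cH\sim\cE_M^2$. Summing over $j$ and $I$ and using Young's inequality, we arrive at
\begin{equation}\label{energy}
\cH'+c\,\cD^2\le\Big(\frac{\de_1}{\jp t}+\frac C{\jp t^{3/2}}\Big)\cH+CR_1\cH^{1/2}+CR^2
\end{equation}
for some $c>0$.

\subsection{Proof of \eqref{low}}
Take $M=n$, so that $R=0$. Then \eqref{energy} gives $\cE_n\les\ve\jp t^{\de_1}$. By \eqref{gain}, we have $\jp q|\psi|_k\les|\psi|_{k+1}$ for $k<n$. Iterating,
\[
\jp{q_\pm}\jp q^r|\psi_\pm|_k\les|\psi|_{k+r+1}\les\cE_{k+r+3}\qquad(k+r\le39).
\]
This proves \eqref{low}.

\subsection{The highest derivatives of the potential}
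From now on $M=N$. Define
\begin{gather*}
Y(t)^2=\ve^2+\sup_{s\le t}\jp s^{-2\de}\Big(\cE_N(s)^2+\int_0^s\cD^2\Big),\\
\mathcal I(t)=\int_0^t\frac{\jp s^{-1+\de_1}\cD(s)}{\jp{t-s}}\,ds,\qquad w=\jp q^{-2}\jp y^{-2}.
\end{gather*}
Since $\cD\les\cE_N$, we have $\mathcal I(t)\les\jp t^{-1+2\de}Y(t)$.

\begin{lemma}\label{top}
For $|I|\le N$,
\begin{align}
\|\jp y^{-2}\Box^{-1}Z^IJ(t)\|&\les\jp t^{2\de}Y(t),\label{t1}\\
\|w\,\Box^{-1}Z^IJ_\pm(t)\|_{L^2(\pm z\ge0)}&\les\mathcal I(t),\label{t2}\\
\|w\,\Box^{-1}Z^IJ_\perp(t)\|&\les\jp t^{-3/5}Y(t).\label{t3}
\end{align}
\end{lemma}

Before the proof, we record how these bounds control $R$. On $z\ge0$, \eqref{low} gives
\begin{equation}\label{Rpt}
\begin{aligned}
\cR_+&\les\ve\jp t^{\de_1}w\big([A_+]_N+\jp t^{-1}[A_\perp]_N\big),\\
\jp q\cR_-&\les\ve\jp t^{\de_1}w\big(\jp t^{-1}[A_-]_N+[A_\perp]_N\big).
\end{aligned}
\end{equation}
The free waves in \eqref{free} satisfy $\|wW_I\|\les\jp t^{-1}$, and $\ve\le\min(1,Y)$. Thus \eqref{t1} and \eqref{t2} alone imply
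\begin{equation}\label{Rcrude}
R_1\les\jp t^{-1+3\de}Y,\qquad R_2\les\jp t^{3\de}Y .
\end{equation}

\begin{proof}[Proof of \eqref{t1} and \eqref{t2}]
In every term of $Z^IJ$, one factor carries at most $25$ vector fields, and \eqref{low} applies to that factor. Hence $\jp y^2|Z^IJ|\les\jp s^{\de_1}\Psi$ at time $s$. Lemma \ref{local} with $\theta=1$ gives \eqref{t1}.

Next let $\theta(r)=\jp{\max(r,0)}^{-2}$, so that $w\le\theta(q_+)\jp y^{-2}$ on $z\ge0$. By considering $z\ge0$ and $z\le0$ separately, we see that at time $s$
\begin{equation}\label{theta}
\theta(q_+)\jp{q_-}^{-1}\les\jp s^{-1},\qquad \theta(q_+)\jp{q_-}^{-1}\jp q^{-1}\les\jp s^{-1}\jp{q_+}^{-1}.
\end{equation}
Therefore
\[
\theta(q_+)\jp y^2|Z^IJ_+|\les\jp s^{-1+\de_1}\jp{q_+}^{-1}\Psi_- .
\]
The norm of the right side is $\les\jp s^{-1+\de_1}\cD(s)$, and Lemma \ref{local} gives \eqref{t2}.
\end{proof}

\begin{proof}[Proof of \eqref{t3}]
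We estimate the norm over $z\ge0$ and abbreviate $Y=Y(t)$. By \eqref{t1} we may assume $t\ge64$. On $\{q_+\ge t^{1/2}\}$ we have $w\le t^{-1}\jp y^{-2}$, and \eqref{t1} again suffices. So we work on
\[
\Omega=\{z\ge0,\ q_+\le t^{1/2}\}.
\]

\smallskip\noindent\emph{Step 1: terms with a spare derivative.}
The components of $Z^IJ_\perp$ are sums of real parts of terms
\[
(\Gamma^{I_1}\psi_+)^\dagger B\,\Gamma^{I_2}\psi_-,\qquad B\in\{\alpha^1,\alpha^2\}.
\]
Suppose $|I_2|<N$. If $|I_2|\le25$, apply \eqref{low} to the second factor. Otherwise apply \eqref{low} to the first factor and \eqref{gain} to the second. In both cases, \eqref{theta} bounds $\theta(q_+)\jp y^2$ times the term by
\[
C\jp s^{-1+\de_1}(\Psi+\cR_-).
\]
By \eqref{Rcrude} and Lemma \ref{local}, the contribution of the term is $\les t^{-1+5\de}Y$.

It remains to treat
\[
G=\psi_+^\dagger B\phi_-,\qquad \phi=\Gamma^I\psi,\quad|I|=N .
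\]

\smallskip\noindent\emph{Step 2: the normal form.}
Let $f=\Gamma^I(V\psi)$. Since $m>0$, we may define
\[
\xi=\cM^{-1}\phi_+=\cM(m^2-\Delta_y)^{-1}\phi_+,\qquad H=\psi_+^\dagger B\xi .
\]
By \eqref{comm}, $\ell_+\xi=\phi_-+\cM^{-1}f_+$. So \eqref{prod} gives
\begin{equation}\label{nf1}
iL_+H=G+r_1,\qquad r_1=\psi_+^\dagger B\cM^{-1}f_+-(\ell_+\psi_+)^\dagger B\xi .
\end{equation}
Next apply \eqref{prod} to $L_-G$. Use $\ell_-\phi_-=\cM\phi_++f_-$ and $\ell_-=\ell_+-2i\p_z+2\lam s$, where $s$ denotes the time variable. This gives
\begin{equation}\label{nf2}
\begin{gathered}
2\lam sG=-iL_-G+\psi_+^\dagger B\cM\phi_++r_2,\\
r_2=\psi_+^\dagger Bf_--\big((\ell_+-2i\p_z)\psi_+\big)^\dagger B\phi_- .
\end{gathered}
\end{equation}
By \eqref{nf1},
\[
-iL_-G=L_-L_+H+iL_-r_1=\Box H+\Delta_yH+iL_-r_1 .
\]
Since $\Delta_y\xi=m^2\xi-\cM\phi_+$, the highest order part of $\Delta_yH$ cancels the term $\psi_+^\dagger B\cM\phi_+$ in \eqref{nf2}. We obtain
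\begin{equation}\label{key}
2\lam sG=\Box H+iL_-r_1+r_3,
\end{equation}
where
\[
r_3=r_2+m^2H+2\nabla_y\psi_+^\dagger\cdot B\nabla_y\xi+(\Delta_y\psi_+)^\dagger B\xi .
\]

We now bound these terms on $z\ge0$. There \eqref{Abound}, \eqref{Vpsi} and \eqref{low} give
\begin{gather*}
|f_+|\les\jp{q_+}\jp s^{-1+10\de}\Psi+\cR_+,\qquad |f_-|\les\jp{q_+}\jp s^{20\de}\Psi+\cR_-,\\
\jp{q_+}|\psi_+|_{2,2}\les\jp s^{\de_1},\qquad \jp y^2|\ell_+\psi_+|\les\jp s^{-1+\de_1}.
\end{gather*}
For the last bound we used \eqref{system}. On each plane $z=\text{const}$, the operators $\cM^{-1}$ and $\nabla_y\cM^{-1}$ are bounded on $L^2_y$. Together with \eqref{Rcrude}, this yields for $s\le t$
\begin{equation}\label{rem}
\big\|\jp y^2\big(|H|+\jp s|r_1|+|r_3|\big)(s)\big\|_{L^2(z\ge0)}\les\jp s^{30\de}Y .
\end{equation}

\smallskip\noindent\emph{Step 3: early and late sources.}
Let $s_0=t^{2/3}$, so that $2s_0\le t/2$. Choose a smooth cutoff $\chi_0(s)$ which vanishes for $s\le s_0$, equals one for $s\ge2s_0$, and satisfies $|\chi_0^{(k)}|\les s_0^{-k}$.

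By \eqref{low}, $\|\jp y^2G(s)\|\les\jp s^{\de_1}\cD(s)$. Lemma \ref{local} and the Cauchy--Schwarz inequality give
\[
\big\|\jp y^{-2}\Box^{-1}\big((1-\chi_0)G\big)(t)\big\|\les t^{-1}\int_0^{2s_0}\jp s^{\de_1}\cD\,ds\les t^{-2/3+2\de}Y .
\]

For the late part, set $\chi=\chi_0/(2\lam s)$. Then $|\chi^{(k)}|\les s^{-1-k}$, and \eqref{key} gives
\[
\chi_0G=\Box(\chi H)+\big\{iL_-(\chi r_1)-2\p_s(\chi'H)\big\}+\big\{\chi''H-i\chi'r_1+\chi r_3\big\}.
\]
The values of $\Box^{-1}(\chi_0G)(t)$ on $\Omega$ depend only on the source in $\{q_+\le t^{1/2}\}$. For $s\ge s_0$, this set lies in $z>0$. We may therefore multiply $H,r_1,r_3$ by $\mathbf 1_{z\ge0}$ and use \eqref{rem}.

The first term contributes $\chi H(t)$, whose norm is $\les t^{-1+30\de}Y$. For the first bracket we use
\[
\|\Box^{-1}\p_{s,z}F(t)\|\le\int_0^t\|F(s)\|\,ds,
\]
which holds for $F$ vanishing near $s=0$. Its contribution is
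\[
\les Y\int_{s_0}^ts^{-2+30\de}ds\les t^{-\frac23(1-30\de)}Y .
\]
By Lemma \ref{local}, the second bracket contributes $\les t^{-1+31\de}Y$. All of these bounds are $\les t^{-3/5}Y$, and \eqref{t3} follows.
\end{proof}

\subsection{Proof of \eqref{high}}
Lemma \ref{top} and \eqref{Rpt} give
\[
R_1\les\jp t^{\de_1}\big(\ve\jp t^{-1}+\mathcal I(t)\big)+\jp t^{-3/2}Y,\qquad R^2\les\jp t^{-11/10}Y^2 .
\]
By Fubini's theorem,
\[
\int_0^tR_1\les\jp t^{2\de_1}\Big(\ve+\int_0^t\jp s^{-1+\de_1}\cD\,ds+\int_0^t\jp s^{-3/2}Y\,ds\Big).
\]
The integrating factor for \eqref{energy} is comparable to $\jp t^{-\de_1}$. We integrate, and bound $\int_0^tR_1\cH^{1/2}$ by $\sup_{[0,t]}\cH^{1/2}\int_0^tR_1$. Young's inequality then gives
\[
\sup_{[0,t]}\cH+\int_0^t\cD^2\les\jp t^{2\de_1}\Big(\ve^2+\Big(\int_0^tR_1\Big)^2+\int_0^tR^2\Big).
\]
Since $6\de_1\le2\de$, the last three displays and the Cauchy--Schwarz inequality imply
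\[
Y(t)^2\les\ve^2+\int_0^t\jp s^{-1/2}\cD^2ds+\int_0^t\jp s^{-11/10}Y^2ds .
\]

Let $T_1\ge1$. For $s\le T_1$ we use $\cD(s)\les\jp s^\de Y(s)$. For $s\ge T_1$ we sum over dyadic intervals, using $\int_0^s\cD^2\le\jp s^{2\de}Y(t)^2$. This gives
\[
\int_0^t\jp s^{-1/2}\cD^2ds\le C(T_1)\int_0^t\jp s^{-11/10}Y^2ds+CT_1^{-1/4}Y(t)^2 .
\]
Fix $T_1$ large enough to absorb the last term. Gronwall's inequality gives $Y\les\ve$, which proves \eqref{high}. \qed

\section{Modified scattering: Proof of Proposition \ref{P3}}
In this section $t$ is large, and constants may depend on $\lam$. We treat $\psi_+$. Define
\begin{equation}\label{Phi}
4\pi\Phi_+(b)=\int_{z<-b}|\psi(0)|^2dx+2\int_0^\infty\!\!\int_{\R^2}|\psi_-(s,y,s-b)|^2dy\,ds .
\end{equation}
The continuity equation gives
\[
\frac d{dt}\int_{q_+<b}|\psi|^2dx=-2\int_{\R^2}|\psi_-(t,y,t-b)|^2dy .
\]
Hence
\begin{equation}\label{flux}
4\pi\Phi_+(b)=Q-\lim_{t\to\infty}\int_{q_+<b}|\psi(t)|^2dx\ \in[0,Q].
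\end{equation}

\subsection{The potential on the beam}
We claim that
\begin{equation}\label{Aasym}
A_+=t^{-1}\Phi_+(q_+)+O(t^{-7/4})\qquad\text{on }\mathcal B=\{|q_+|+|y|\le t^{1/20}\}.
\end{equation}
As before, write $a=q_-$ and $b=q_+$. On $\mathcal B$ we have $a=2t+O(t^{1/20})$.

First consider $\Box^{-1}J_+$. By \eqref{low},
\[
|J_+|+|\p_bJ_+|\les\jp t^\de\jp a^{-2}\jp y^{-5}\qquad(t\ge0).
\]
Use \eqref{kernel} and put $a'=a-r$. As in Lemma \ref{pointwise}, the part $r\le a/2$ is $O(t^{-2+2\de})$. In the part $r\ge a/2$, replacing $1/r$ by $1/a$ costs $O(t^{-2+2\de})$.

In that part the shift $|y-y'|^2/r$ is $\les t^{-9/10}\jp{y'}^2$. By the mean value theorem, dropping it costs $O(t^{-19/10+\de})$. The jump of the source at time zero affects only an interval of $a'$ of length $\les t^{-9/10}\jp{y'}^2$, so it obeys the same bound. Finally, extending the $a'$ integral to infinity costs $O(t^{-2+\de})$. Since $da'=2\,ds$ at fixed $b$, we obtain
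\[
\Box^{-1}J_+=\frac1{4\pi t}\int_0^\infty\!\!\int_{\R^2}2|\psi_-(s,y',s-b)|^2dy'ds+O(t^{-7/4}).
\]

Next consider the free part of $A_+=A_0-A_3$. The region $|x'|>t^{1/20}$ contributes a negligible amount to \eqref{coul} and to Kirchhoff's formula. For $|x'|\le t^{1/20}$ and $x\in\mathcal B$,
\[
|x-x'|=t-b-z'+O(t^{-9/10}).
\]
By \eqref{coul}, the free part of $A_0$ is therefore
\[
\frac1{4\pi t}\int_{z'<-b}|\psi(0)|^2dx'+O(t^{-7/4}).
\]
By Kirchhoff's formula, the free part of $A_3$ is
\[
\frac1{4\pi t}\int_{z'=-b}(\mathbf a_1-\p_z\mathbf a_0)\cdot e_3\,dy'+O(t^{-7/4}).
\]
The last integral vanishes, because a divergence-free Schwartz field has zero flux through every plane. This proves \eqref{Aasym}.

\subsection{The asymptotic equation}
All error terms below are measured in $L^2(z\ge0)$. By \eqref{system} and \eqref{ellK},
\[
\lam q_-\psi_-=\cM\psi_++(V\psi)_--i\lam K\psi_-+i\p_z\psi_- .
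\]
By \eqref{Abound} and \eqref{low}, the last three terms and their first $y$-derivatives are $O(t^{-1+21\de})$. Since $q_-=2t-q_+\ge t$, it follows that
\[
\cM\psi_-=\frac{m^2-\Delta_y}{2\lam t}\psi_++O(t^{-3/2}).
\]
The same bounds give $\alpha_\perp\cdot A_\perp\psi_-=O(t^{-3/2})$.

Outside $\mathcal B$ we have $|A_+|+t^{-1}\Phi_+\les t^{-1}\jp q$. By \eqref{low},
\[
\|\jp q\psi_+\|_{L^2(\{z\ge0\}\setminus\mathcal B)}\les t^{-1}\|(\jp q+\jp y)^{21}\psi\|\les t^{-1+\de}.
\]
Together with \eqref{Aasym}, this gives
\[
A_+\psi_+=t^{-1}\Phi_+(q_+)\psi_++O(t^{-3/2}).
\]

Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[\frac12,\infty)$. By \eqref{low}, $\|\psi_+\|_{L^2(z\le t/2)}\les t^{-1+\de}$. Hence
\[
v(t,y,b)=e^{i\lam t^2/2}\,\eta\Big(\frac{t-b}t\Big)\psi_+(t,y,t-b)
\]
satisfies
\[
i\p_tv=t^{-1}\Lambda_+v+O(t^{-3/2})\qquad\text{in }L^2(\R^2_y\times\R_b),
\]
where $\Lambda_+=(m^2-\Delta_y)/(2\lam)+\Phi_+(b)$ is self-adjoint. So $e^{i\Lambda_+\log t}v(t)$ converges in $L^2$ to a limit $U_+$, with error $O(t^{-1/2})$. This proves \eqref{scatt}.

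Finally, $e^{-i\Lambda_+\log t}$ preserves the $L^2_y$ norm for each $b$. By \eqref{low}, $\|\psi_-(t)\|_{L^2(q_+<b)}\to0$. The limit in \eqref{flux} therefore equals
\[
\int_{-\infty}^b\|U_+(\cdot,b')\|_{L^2_y}^2\,db',
\]
and this gives \eqref{phase}. \qed

\end{document}
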